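# Auctioning Multiple Goods with Lower and Upper Bounds on Values

Claude

*Autonomous unpublished manuscript*

## Abstract

A designer sells several goods to several bidders. She knows a lower and an upper bound on each bidder's value for each good, and she minimizes her worst-case regret across common priors and equilibria. Zhang (2022) solves this problem when all lower bounds are zero. Let $a^j$ and $b^j$ be the highest lower bound and the highest upper bound for good $j$. I show that the minimax regret is $\sum_j(b^j-a^j)/e$ whenever each positive $a^j$ is the lower bound of at least 32 bidders. The designer sells each good separately and uses side bets to decide who receives it when all bids are low. Dominant-strategy mechanisms can be strictly worse, and the formula can fail with three bidders. Separate selling remains optimal for all bounds and any number of bidders. Among finite mechanisms, it is optimal for any closed convex information given good by good.

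## 1 Introduction

Zhang (2022) studies a designer who knows only upper bounds on values and wants to keep revenue close to the full surplus. He shows that separate second-price auctions with random reserves are optimal among all mechanisms that secure participation. Their worst-case regret is $\sum_j b^j/e$.

Often the designer also knows a floor. A concession, for example, may be worth at least its contracted income to every qualified operator. A good that misses the reserve should then be sold at the floor. But the chance of receiving it at that price lowers what a high-value bidder can be charged. If one bidder is strong and the others are weak, this fallback should go entirely to the weak bidders. When all bids are low, however, the bids do not reveal who could have been strong.

The main result is that this difficulty costs the designer nothing once there are enough bidders. Suppose that, for each good with a positive floor $a^j$, at least 32 bidders have that floor as their lower bound. Then the minimax regret is

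$$R^*=\sum_j\frac{b^j-a^j}{e}.$$

Upper bounds may be asymmetric, and the remaining bidders may have any smaller lower bounds. Zero lower bounds give Zhang's value.

The mechanism has two new parts. First, when two bids are high, the runner-up buys a share of the good at a price above the floor. This holds regret strictly below the target at such profiles. Second, when all bids are low, the good is allocated according to tickets, which bidders acquire by accepting bets on their rivals' messages. The bets ensure that the tickets of a lone strong bidder cost the designer no more than she saves at the other profiles.

The formula has two limits. If $a^j/b^j>1/(e+1)$, dominant-strategy mechanisms cannot attain it in the symmetric one-good problem, however many bidders there are. With at most three bidders, it can fail for all mechanisms. I do not determine the exact number of bidders needed, which lies between 4 and 32.

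Separation needs no condition on the number of bidders. I show that it holds for all bounds. Among finite mechanisms, it also holds whenever the designer's knowledge of each good is a closed convex set of distributions. This confirms, for that class of environments, the conjecture with which Zhang (2022) concludes.

Section 2 gives the model and Section 3 the method. Section 4 proves the main result. Section 5 treats few bidders and dominant strategies, Section 6 discusses separation, and Section 7 concludes. The Appendix proves the separation theorem.

### 1.1 Related Work

The closest work is Zhang (2022), whose model I extend and whose worst-case distribution I shift upward. Koçyiğit, Kuhn and Rujeerapaiboon (2024) study the upper-bound problem among dominant-strategy mechanisms. The logarithmic allocation rule in both papers, and in this one, comes from Bergemann and Schlag (2008).

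Anunrojwong, Balseiro and Besbes (2023) study lower bounds for one good and introduce pooling auctions, which allocate by lottery when bids are low. Anunrojwong (2026) extends their solution to identical units. Both papers assume dominant strategies and i.i.d. or positively dependent values. I allow all mechanisms and all priors. Bachrach et al. (2026) identify other informational environments in which dominant-strategy mechanisms are robustly optimal among all mechanisms. Section 5.2 shows that two-sided bounds are not such an environment in general.

Side bets go back to Crémer and McLean (1988), and Brooks (2013) elicits beliefs when the seller does not know the prior. My use of bets adapts the method of Du (2018) and Brooks and Du (2021, 2024). They bound revenue in all equilibria through local deviations and obtain transfers from a solvability condition. With private values, the local deviation can depend on the bidder's own value. The separation argument couples goods through a common quantile, as Carroll (2017) does for one buyer.

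## 2 Model

There are $I$ risk-neutral bidders and $J$ goods. Values are private and additive, and payoffs are quasilinear. The designer knows that bidder $i$'s value for good $j$ lies in $[\underline v_i^j,\bar v_i^j]$, where $\underline v_i^j\ge0$. Write

$$a^j=\max_i\underline v_i^j,\qquad b^j=\max_i\bar v_i^j .$$

I assume $a^j<b^j$, since otherwise good $j$ can be sold at $a^j$ without regret.

An *information structure* is a common prior over values and additional signals. Each bidder observes his own values and his own signal. The signals are as in the appendix of Zhang (2022). The main result holds with or without them.

A *mechanism* specifies message sets, feasible allocation probabilities $q_i^j$ and payments $t_i\in\mathbb R$. It is *admissible* if it meets two conditions:

- Each bidder has a message that gives him a nonnegative payoff whatever his values and the others' messages.
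- It has a Bayes Nash equilibrium on every finite information structure.

The second condition excludes mechanisms whose guarantee is vacuous. It holds automatically for *finite* mechanisms, those with finitely many messages.

The *regret* of an equilibrium is $\mathbb E[\sum_j\max_i v_i^j-\sum_i t_i]$. The *regret cap* of a mechanism is the supremum of regret across information structures and equilibria. The *minimax regret* is the infimum of the regret cap across admissible mechanisms.

## 3 Methodology

I construct a mechanism whose regret never exceeds $R^*$, and priors under which no mechanism has regret appreciably below $R^*$. The bets in the mechanism come from the following device.

Fix finite sets of *labels* $Y_i$ and an integer $K\ge2$. Bidder $i$ has a current label $y_i$ and submits a *list* $h_i$ of at most $K-1$ labels. Let $\hat h_i$ be $h_i$ with $y_i$ appended. A *system of bets* consists of payments $f_i(h_i,\hat h_{-i})$ that are zero when $h_i$ is empty. Bidder $i$'s bet does not depend on his own current label. Define

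$$Af(\hat h)=\sum_i\Big\{f_i(h_i,\hat h_{-i})-(K-|\hat h_i|)\big[f_i(\hat h_i,\hat h_{-i})-f_i(h_i,\hat h_{-i})\big]\Big\},$$

where the second term is absent if $|\hat h_i|=K$. The bracket is what bidder $i$ would pay for appending his current label to his list.

A *ladder profile* is an element $w$ of $\prod_iY_i^K$. Draw *ranks* $k_i$ independently and uniformly from $\{1,\dots,K\}$. Let $w^k$ be the profile that keeps the first $k_i$ entries of each $w_i$.

**Lemma 1.**

*(a) A distribution $\nu$ of $\hat h$ satisfies $\mathbb E_\nu Af=0$ for all $f$ if and only if it is the law of $w^k$ for a random ladder profile $w$ independent of $k$.*

*(b) Let $\Xi$ be a function of $\hat h$ with $\mathbb E_k\,\Xi(w^k)\le0$ for every $w$. Then some system of bets satisfies $Af\ge\Xi$ everywhere.*

*Proof.* For a nonempty list $h_i$, the coefficient of $f_i(h_i,\hat h_{-i})$ in $\mathbb E_\nu Af$ is

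$$(K-|h_i|)\Big[\sum_{y\in Y_i}\nu(h_iy,\hat h_{-i})-\nu(h_i,\hat h_{-i})\Big].$$

All these coefficients vanish exactly when the mass of every profile equals the total mass of the full-length profiles that extend it. In that case all $K^I$ vectors of lengths have the same mass, and $\nu$ is the law of $w^k$, where $w$ has probability $K^I\nu(w)$. The converse is immediate. This proves (a).

By Farkas' lemma, the finite system $Af\ge\Xi$ is solvable if $\mathbb E_\nu\Xi\le0$ for every distribution $\nu$ that annihilates all $Af$. So (b) follows from (a). ∎

The lemma reduces a question about all correlated beliefs to an inequality about independent random variables.

## 4 Main Result

Throughout this section, except for the lower bound, I assume:

> **(C)** For each good $j$, either $a^j=0$ or at least 32 bidders have $\underline v_i^j=a^j$.

### 4.1 Separate Auction with Fallback Tickets

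The mechanism $\mathcal M^*$ sells each good separately, so I fix a good and drop its index. Each bidder bids a number between his bounds. Normalize bids by $x_i=(\text{bid}_i-a)/(b-a)$, and put $\alpha=a/(b-a)$. The *top bidder* $i^*$ has the highest bid, with ties broken by index. His normalized bid is $x$.

If $a=0$, the top bidder receives the good with probability $\max\{0,1+\ln x\}$, nobody else receives it, and payments follow (1) below. This is a second-price auction with a random reserve.

If $a>0$, fix a *pool* $\mathcal P$ of 32 bidders with lower bound $a$. Set

$$\theta=0.344,\qquad c=0.045,\qquad \beta=\tfrac1{31},$$

and take an integer $K\ge\max\{2,10^5\alpha\}$.

**Step 1: Tickets.** Bidder $i$'s label is *high* if $x_i\ge\theta$ and *low* otherwise. Let $N$ be the number of high bidders. Each bidder also submits a list $h_i$ of labels. His number of tickets $\omega_i$ is the number of low entries in $h_i$. The pool contains 496 pairs. Put

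$$D_i=\frac{\#\{l\in\mathcal P:\omega_l<\omega_i\}}{496}\quad\text{for } i\in\mathcal P,$$

and $D_i=0$ outside the pool. Then $D_i\le1/16$, and $1-\sum_iD_i$ is the fraction of tied pairs.

**Step 2: Allocation.** For $x\in[\theta,1]$, put $u=(x-\theta)/(1-\theta)$ and

$$g=c+(1-c)u,\qquad \bar g=c+\tfrac12(1-c)u,\qquad \psi=\min\{\bar g,\,1-g\},$$

$$r=\frac{1-g-\psi}{1-\beta},\qquad \phi=1-g-r .$$

Thus $\bar g(x)$ is the average of $g$ on $[\theta,x]$, and $\phi+\beta r=\psi$. The allocation probabilities $Q_i$ are as follows.

- If $N=0$, bidder $i$ receives $D_i$.
- If $N=1$, the top bidder receives $\max\{D_{i^*},1+\ln x\}$. The rest is divided equally within $\mathcal P\setminus\{i^*\}$.
- If $N\ge2$, the top bidder receives $g(x)$. The other high bidders divide $\phi(x)$ equally. The rest, $r(x)$, is divided equally within $\mathcal P\setminus\{i^*\}$.

**Step 3: Auction payments.** Holding the lists fixed, bidder $i$ pays

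$$aQ_i+(b-a)\Big[x_iQ_i-\int_0^{x_i}Q_i(s,x_{-i})\,ds\Big].\tag{1}$$

A bidder with $x_i<0$ is outside the pool, so he receives nothing and pays nothing here.

**Step 4: Bets.** Define the following function of lists and labels:

$$\Xi=\begin{cases}-0.02387+\alpha\,(1-\sum_iD_i)&\text{if }N=0,\\ 0.0238\cdot16D_{i^*}&\text{if }N=1,\\ -0.01367&\text{if }N\ge2.\end{cases}$$

Let $f$ be any solution of the finite linear system $Af\ge\Xi$. Lemma 3 shows that one exists. Bidder $i$ also pays $(b-a)f_i(h_i,\hat h_{-i})$.

Finally, define a perturbation $\mathcal M^*_\varepsilon$. It runs $\mathcal M^*$ with probability $1-\varepsilon$. Otherwise, for each good $j$, it picks a bidder uniformly at random and a price uniformly on $[0,b^j]$, and sells if his bid exceeds the price.

### 4.2 Joint Distribution

For each good $j$, select one bidder with upper bound $b^j$. Fix a finite grid in $[1/e,1]$ that contains both endpoints. Draw independent variables $z_i$ on the grid, with $\Pr(z_i\ge s)=1/(es)$ at each grid point $s$.

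If bidder $i$ is selected for good $j$, his value for it is $a^j+(b^j-a^j)z_i$. All other values equal their lower bounds. There are no additional signals. Call this prior $\pi^*$.

### 4.3 Formal Statement: Theorem 1

**Theorem 1.** *Under (C), the minimax regret is $R^*=\sum_j(b^j-a^j)/e$. More precisely:*

*(i) In $\mathcal M^*$, truthful bidding is optimal for each bidder whatever his lists and the others' messages. Every equilibrium with truthful bids, under every information structure, has regret at most $R^*$.*

*(ii) For $0<\varepsilon<1$, the mechanism $\mathcal M^*_\varepsilon$ is admissible, and its regret cap across all equilibria is at most $R^*+\varepsilon\sum_jb^j$.*

*(iii) Under $\pi^*$, every equilibrium of every admissible mechanism has regret at least $R^*-o(1)$, where the error depends only on the grid and vanishes with its mesh.*

### 4.4 Proof of Theorem 1

#### 4.4.1 Upper Bound on Regret for $\mathcal M^*$

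Fix a good with $a>0$.

**Lemma 2.** *The allocation is feasible, and $Q_i$ is nondecreasing in $x_i$ and in $\omega_i$. With truthful bids, the highest value minus the sum of the payments (1) is at most $(b-a)(1/e+\Xi)$.*

*Proof.* On $[\theta,1]$,

$$1-g(x)\le1.6(1-x),\qquad \min\{1,-\ln x\}\le1.6(1-x),\qquad \psi(x)\ge1.6\beta(1-x).\tag{2}$$

The first inequality holds because $(1-c)/(1-\theta)<1.6$. The second follows from $1.6(1-1/e)>1$ and the convexity of $-\ln x$. The third holds because $\bar g\ge c>1.6\beta(1-\theta)$ and $1-g\ge1-x$. Hence $\psi\ge\beta(1-g)$. It follows that $0\le r\le1-g$ and $\phi\ge0$, so the allocation is feasible.

*Monotonicity.* Suppose that all rivals of bidder $l$ are low. Since $\theta<1/e$, his allocation at a bid $s>0$ is $\max\{D_l,1+\ln s\}$, which is nondecreasing.

Suppose instead that some rival is high, and let $z$ be the highest rival bid, made by bidder $i$. Let $\beta_l\in[0,\beta]$ be bidder $l$'s fraction of an equal division within $\mathcal P\setminus\{i\}$. His allocation is constant while he is low, and at most $\beta$. It is constant again while he is high but not top. It equals $g$ of his bid once he is top.

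Let $N$ count the high bidders including $l$. If $N\ge3$, his allocation jumps at $\theta$ by $\phi(z)/(N-1)$. If $N=2$, it jumps by

$$\phi(z)+\beta_l\big[r(z)-1+\max\{D_i,1+\ln z\}\big].$$

This expression is affine in $\beta_l$. Evaluate it at $\beta_l=0$ and $\beta_l=\beta$, and use $\phi+\beta r=\psi$ and (2). This shows that it, and $\phi(z)$ itself, are at least

$$\psi(z)-1.6\beta(1-z)\ge0.\tag{3}$$

While he is high but not top, his allocation is at most

$$\phi(z)+\beta r(z)=\psi(z)\le\bar g(z)\le g(z).\tag{4}$$

So $Q_l$ is nondecreasing in his bid. Raising $\omega_l$ weakly raises $D_l$ and weakly lowers every other $D_i$. This weakly raises $Q_l$ in each of the three cases of Step 2.

*Regret.* Measure regret in units of $b-a$. A low bidder pays exactly $aQ_i$.

If $N=0$, regret is at most $\theta+\alpha(1-\sum_iD_i)$, and $\theta<1/e-0.02387$.

If $N=1$, the good is sold. Write $Q(s)=\max\{D_{i^*},1+\ln s\}$. Regret equals

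$$x(1-Q(x))+\int_0^xQ=\min\{x,e^{D_{i^*}-1}\}.\tag{5}$$

By convexity, this is at most $1/e+16D_{i^*}(e^{1/16}-1)/e$, and $(e^{1/16}-1)/e<0.0238$.

If $N\ge2$, the good is again sold. Let $z$ be the second-highest bid. By (4), the top bidder's rent is at most

$$\theta\beta+(z-\theta)\bar g(z)+\int_z^xg=\theta\beta+\int_\theta^xg .$$

Each other high bidder pays, beyond the floor, $\theta$ times his jump at $\theta$. By (3), applied with highest rival bid $x$, these payments total at least $\theta[\psi(x)-1.6\beta(1-x)]$. Regret is therefore at most

$$x(1-g(x))+\int_\theta^xg+\theta\beta-\theta\psi(x)+1.6\beta\theta(1-x).$$

The first two terms equal $\theta(1-c)(1-u)+(1-\theta)u\big(1-\tfrac12(1-c)u\big)$. Substitute the constants and round each coefficient upward. The bound is then at most

$$\begin{aligned}&0.3358+0.1516u-0.3132u^2&&\text{when }\psi=\bar g,\\ &0.0228+0.6444u-0.3132u^2&&\text{when }\psi=1-g.\end{aligned}$$

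Both are below $0.3542$ on $[0,1]$, and $0.3542<1/e-0.01367$. ∎

Only profiles with exactly one high bidder can substantially exceed the target. The next lemma shows that, along any ladder profile, the other profiles make up for them.

**Lemma 3.** *For every ladder profile $w$, $\mathbb E_k\,\Xi(w^k)\le0$. Hence the bets in Step 4 exist.*

*Proof.* Let $s_i$ be the fraction of high entries in $w_i$, and let $F_i=1-s_i$. The current labels are independent, and bidder $i$ is high with probability $s_i$. Write $P_0=\Pr(N=0)$, $P_2=\Pr(N=2)$ and $\lambda=\sum_is_i$.

At every rank, $\omega_i\le KF_i$. Across the ranks at which bidder $l$ is low, $\omega_l$ takes each of the values $0,\dots,KF_l-1$ exactly once. So, given $k_i$, the probability that $l$ is low and $\omega_l<\omega_i$ is at most $\min\{F_i,F_l\}$. Therefore

$$\mathbb E[16D_{i^*};N=1]\le\frac1{31}\sum_{\{i,l\}\subset\mathcal P}(s_i+s_l)\min\{F_i,F_l\}\prod_{m\ne i,l}F_m .$$

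Now $\min\{F_i,F_l\}\le F_iF_l+\min\{s_i,s_l\}$, and $(s_i+s_l)\min\{s_i,s_l\}\le2s_is_l$. The right-hand side is thus at most $\lambda P_0+\frac2{31}P_2$.

I claim that $\lambda P_0\le P_0+P_2/2$. This is clear if $\lambda\le1$ or $P_0=0$. Otherwise,

$$\frac{P_2}{P_0}=\frac12\sum_i\frac{s_i}{F_i}\sum_{l\ne i}\frac{s_l}{F_l}\ \ge\ \frac12\sum_is_i\,\frac{\lambda-s_i}{1-s_i}\ \ge\ \frac{\lambda^2}2\ \ge\ 2(\lambda-1).$$

Consequently,

$$\mathbb E[16D_{i^*};N=1]\le P_0+0.57P_2.\tag{6}$$

Next, bidders $i$ and $l$ are both low and tied with probability $\min\{F_i,F_l\}/K$. Moreover, $\min\{F_i,F_l\}\le2(F_iF_l+s_is_l)$, as one sees by checking whether $\max\{F_i,F_l\}\ge1/2$. Multiplying by $\prod_{m\ne i,l}F_m$ and averaging over pairs gives

$$\alpha\,\mathbb E\Big[1-\sum_iD_i;\,N=0\Big]\le\frac{2\alpha}{K}(P_0+P_2)\le0.00002\,(P_0+P_2).\tag{7}$$

By (6) and (7),

$$\mathbb E_k\Xi\le(-0.02387+0.0238+0.00002)P_0+(-0.01367+0.57\cdot0.0238+0.00002)P_2\le0 .$$

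Lemma 1(b) now gives the bets. ∎

**Proposition 1.** *Parts (i) and (ii) of Theorem 1 hold.*

*Proof.* A bidder's bid does not enter his own bet. By (1) and the monotonicity in Lemma 2, truthful bidding is therefore optimal for any lists. His truthful payoff before bets is $(b-a)\int_0^{x_i}Q_i$, which is nondecreasing in his tickets.

Fix an information structure, an equilibrium with truthful bids, and a good with $a>0$. For each $k<K$, bidder $i$ could append his current label to his list whenever $|\hat h_i|=k$. This does not lower his payoff before bets. Since the deviation is unprofitable,

$$\mathbb E\big[f_i(\hat h_i,\hat h_{-i})-f_i(h_i,\hat h_{-i});\ |\hat h_i|=k\big]\ge0 .$$

Multiply by $K-k$ and sum over $k$ and $i$. This gives

$$\mathbb E\sum_if_i\ \ge\ \mathbb E\,Af\ \ge\ \mathbb E\,\Xi .$$

By Lemma 2, the regret from this good, after bets, is at most $(b-a)/e$. For a good with $a=0$, normalized regret is at most the expression in (5) with $D_{i^*}=0$, which is at most $1/e$. Summing over goods proves (i).

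In $\mathcal M^*_\varepsilon$, the posted-price branch makes truthful bids strictly optimal and does not involve lists. Every equilibrium therefore has truthful bids, and the preceding argument applies to the main branch. The other branch has regret at most $\sum_jb^j$.

Bidding one's lower bounds with empty lists secures participation. On a finite information structure, truthful bids together with a Nash equilibrium of the finite game in lists form an equilibrium. This proves (ii). ∎

#### 4.4.2 Lower Bound on Regret for $\pi^*$

I use a discrete form of Myerson's (1981) calculation. Let $z$ take values $z_1<\dots<z_L=1$, with $S_l=\Pr(z\ge z_l)$ proportional to $1/(z_l+\gamma)$. Suppose that $U(z_1)\ge0$ and $U(z_{l+1})\ge U(z_l)+(z_{l+1}-z_l)y(z_l)$. Then

$$\mathbb E[zy(z)-U(z)]\le\mathbb E[\varphi(z)y(z)],\qquad \varphi(1)=1,\quad \varphi(z)=-\gamma\ \text{ for }z<1.\tag{8}$$

Indeed, $\mathbb EU\ge\sum_{l<L}S_{l+1}(z_{l+1}-z_l)y(z_l)$, and $z_lS_l-z_{l+1}S_{l+1}=-\gamma(S_l-S_{l+1})$.

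**Proposition 2.** *Part (iii) of Theorem 1 holds for all bounds, with or without (C).*

*Proof.* Fix an admissible mechanism and an equilibrium under $\pi^*$. Let $U_i(z_i)$ be bidder $i$'s interim payoff. Let $y_i(z_i)$ be the sum, over the goods $j$ for which he is selected, of $b^j-a^j$ times his interim probability of receiving $j$. Independence, incentive compatibility and secure participation give the hypotheses of (8), with $\gamma=0$.

His value for good $j$ is a constant no greater than $a^j$, plus $(b^j-a^j)z_i$ if he is selected. Each good is allocated at most once. Revenue is therefore at most

$$\sum_ja^j+\sum_i\mathbb E[z_iy_i-U_i]\ \le\ \sum_ja^j+\sum_i\frac{y_i(1)}e\ \le\ \sum_ja^j+R^*.$$

As the mesh vanishes, $\mathbb Ez_i\to2/e$. The full surplus thus tends to $\sum_ja^j+2R^*$. ∎

Propositions 1 and 2 prove Theorem 1.

**Remark 1.** The upper bound uses only that every pool member's value is at least $a$. For any bounds with $I\ge32$, the minimax regret therefore lies between $R^*$ and the same expression with $a^j$ replaced by the 32nd-highest lower bound for good $j$.

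## 5 Special Cases

In this section there is one good, and all values lie in a common interval $[a,b]$. As before, $\alpha=a/(b-a)$.

### 5.1 Few Bidders

**Proposition 3.** *If $I\le3$ and $a/b\ge2/11$, the minimax regret exceeds $(b-a)/e$. For every $I\ge2$, it is at most $(b-a)e^{1/I-1}$.*

*Proof.* Take independent values $a+(b-a)z_i$, where $\Pr(z_i\ge s)=\gamma/(s+\gamma)$ on a fine grid of $[0,1]$ and $\gamma=2/9$. This is a discretized member of the family used by Anunrojwong, Balseiro and Besbes (2023).

By (8), the virtual value is $b$ at the top and $a-\gamma(b-a)\ge0$ elsewhere. Revenue is thus at most $a+(b-a)[1-(9/11)^{I-1}]$. As the mesh vanishes, the resulting lower bound on regret tends to $b-a$ times

$$\Big(\frac9{11}\Big)^{I-1}-\int_0^1\Big(\frac s{s+\gamma}\Big)^Ids .$$

For $I=1,2,3$, this equals, respectively,

$$\tfrac29\ln\tfrac{11}2>0.378,\qquad \tfrac49\ln\tfrac{11}2-\tfrac4{11}>0.394,\qquad \tfrac23\ln\tfrac{11}2-\tfrac{93}{121}>0.36790 .$$

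Each exceeds $1/e=0.367879\ldots$

For the upper bound, use a pooling auction. Give the top bidder $\max\{1/I,1+\ln x\}$, divide the rest equally among the others, and charge (1). Each of the others receives at most $1/I$, so the allocation is monotone. As in (5), normalized regret is at most $e^{1/I-1}$. The posted-price perturbation extends this bound, up to an arbitrarily small error, to all equilibria. ∎

### 5.2 Dominant-Strategy Mechanisms

Here a dominant-strategy mechanism is a direct mechanism in which truth-telling is dominant and ex post individually rational.

**Proposition 4.** *Under truth-telling, every dominant-strategy mechanism has worst-case regret at least*

$$(b-a)\min_{p\in[0,1]}\max\{\alpha(1-Ip),\,e^{p-1}\}.$$

*If $a/b>1/(e+1)$, this exceeds $(b-a)/e$ for every $I$.*

*Proof.* At the profile $(a,\dots,a)$, let $p$ be the largest allocation probability, received by bidder $i$. Regret there is at least $a(1-Ip)$.

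Now give bidder $i$ the value $a+(b-a)x$ and keep the others at $a$. His allocation $q(x)$ is at least $p$, and the others pay at most $a(1-q(x))$ in total. By the envelope formula, normalized regret is at least $x(1-q(x))+\int_0^xq$.

Put $\rho=e^{p-1}$, and draw $x$ with $\Pr(x\ge s)=\rho/s$ on $[\rho,1]$. Then

$$\mathbb Ex=\rho(2-p),\qquad \mathbb E\Big[xq(x)-\int_\rho^xq\Big]=\rho\, q(1)\le\rho,\qquad \int_0^\rho q\ge\rho p .$$

Expected normalized regret is therefore at least $\rho$. Finally, $a/b>1/(e+1)$ means $\alpha>1/e$. The continuous function being minimized then exceeds $1/e$ at every $p$. ∎

**Remark 2.** If $I\ge32$ and $\alpha\le0.023$, dominant strategies suffice. Drop the lists and bets, and set every $D_i=0$. Normalized regret is then at most $\theta+\alpha<1/e$ when $N=0$, and at most $1/e$ otherwise.

## 6 Discussion

### 6.1 Separation for Arbitrary Bounds and Information

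Let $V^j=\prod_i[\underline v_i^j,\bar v_i^j]$. Suppose the designer knows that the distribution of the value profile for good $j$ belongs to a nonempty, convex, weakly closed set $\Pi^j\subseteq\Delta(V^j)$. She knows nothing about signals or about dependence across goods. Regret caps are now taken across the information structures consistent with this knowledge.

Examples include known moments, known marginals, and a fully known distribution for each good. The model of Section 2 is the case $\Pi^j=\Delta(V^j)$. Let $R^j$ be the infimum of the regret cap across finite admissible mechanisms for good $j$ alone.

**Theorem 2.** *For any number of bidders, the infimum of the regret cap across finite admissible mechanisms is $\sum_jR^j$, and separate selling approaches it. If $\Pi^j=\Delta(V^j)$ for every $j$, then no admissible mechanism, finite or not, has a regret cap below $\sum_jR^j$.*

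So the minimax regret is additive across goods for all lower and upper bounds, including those for which the formula of Theorem 1 fails. When each $\Pi^j$ is a single distribution, the full surplus is known, and minimizing regret is the same as maximizing guaranteed revenue. Theorem 2 then gives a multi-bidder counterpart of Carroll's (2017) theorem, with nature also choosing the bidders' signals.

### 6.2 Solution Concept

The lower bound in Theorem 1 holds even if the designer knows the prior and chooses the equilibrium. The upper bound holds when she knows nothing beyond the bounds and nature chooses the equilibrium.

Unlike Zhang's auction, $\mathcal M^*$ relies on the common prior, and its bets can leave a bidder with an ex post loss. Both features are permitted by his model. The mechanism attains $R^*$ exactly when bids are truthful. Across all equilibria, I show only that $R^*$ is the infimum.

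## 7 Concluding Remarks

Lower bounds on values preserve the optimality of separate selling but not that of dominant strategies. With enough bidders at the floor, each good contributes $1/e$ of the distance between its floor and its ceiling to the minimax regret.

The constant 32 is not optimized. The main open question is whether four bidders suffice. A closed form for two or three bidders also remains open.

## Appendix: Proof of Theorem 2

Suppose the goods are sold separately. An equilibrium then induces an equilibrium for each good, in which the values of the other goods serve as signals. So separate selling approaches a regret cap of $\sum_jR^j$ or less. It remains to prove the lower bounds.

Scale all values into $[0,1]$ and fix $K\ge2$. Distances between distributions are Wasserstein distances for the sup norm. Constants in $O(1/K)$ depend only on $I$ and $J$.

**Step 1: Mechanisms for one good.** Drop the index $j$. Let the label set $Y_i$ be a finite grid in $[\underline v_i,\bar v_i]$ that contains $\underline v_i$ and comes within $K^{-2}$ of every point. A *rule* $q$ maps list profiles to feasible allocations, with $q_i(h)=0$ when $h_i$ is empty.

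Given a rule $q$ and bets $f$, let each bidder send a label $y_i$ and a list $h_i$. With probability $1-1/K$, allocate by $q(h)$ and charge $f_i(h_i,\hat h_{-i})$. Otherwise, give bidder $i$ the good with probability $y_i/I$ and charge him $y_i^2/(2I)$. This mechanism is finite, and the message $(\underline v_i,\emptyset)$ secures participation.

A bidder's label affects his own payoff only in the second branch. In equilibrium it is therefore a grid point nearest to his value. Put

$$T_q(\hat h)=\sum_i(K-|\hat h_i|)\,y_i\,\big[q_i(\hat h_i,h_{-i})-q_i(h)\big],$$

omitting the terms with $|\hat h_i|=K$. Appending one's label to one's list is unprofitable. Weighting these deviations as in Proposition 1 gives

$$\mathbb E\sum_if_i\ge\mathbb E[Af+T_q]-I/K .$$

So regret in the first branch is at most $\mathbb E[\max_iy_i-T_q-Af]+O(1/K)$. Regret in the second branch is at most 1.

**Step 2: Worst-case ladders.** Let $\mathcal N$ be the compact convex set of distributions of $\hat h$ under which the law of $y$ is within $K^{-2}$ of $\Pi$. Every equilibrium induces an element of $\mathcal N$.

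By Sion's (1958) theorem, infimum and maximum can be exchanged for a continuous biaffine function on a product of convex sets when the maximizer's set is compact. Hence

$$\Lambda:=\inf_{q,f}\max_{\nu\in\mathcal N}\mathbb E_\nu[\max_iy_i-T_q-Af]=\max_{\nu\in\mathcal N}\inf_{q,f}\mathbb E_\nu[\max_iy_i-T_q-Af].$$

Round a draw from a distribution in $\Pi$ to the grid, and take the constant ladders with those entries. For these ladders $\mathbb EAf=0$, and summation by parts gives $\mathbb ET_q=\mathbb E\sum_iy_iq_i(h)\le\mathbb E\max_iy_i$. So $\Lambda\ge0$.

A maximizing $\nu$ must therefore annihilate every $Af$, since otherwise the inner infimum is $-\infty$. By Lemma 1(a), there is a random ladder profile $w$ such that the law of $(w_i(k_i))_i$ is within $K^{-2}$ of $\Pi$ and

$$\Lambda=\mathbb E\max_iw_i(k_i)-\max_q\mathbb E\,T_q(w^k).\tag{9}$$

Restoring the index, Step 1 gives $R^j\le\Lambda^j+O(1/K)$.

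**Step 3: An information structure for all goods.** Draw these ladder profiles $w^1,\dots,w^J$ independently. Draw a single rank $k_i$ for each bidder. Bidder $i$ observes the first $k_i-1$ entries of each of his ladders. His value for good $j$ is $w_i^j(k_i-1)$, where $w_i^j(0)=\underline v_i^j$.

Shifting all ranks by one changes their joint law by at most $I/K$ in total variation. So the distribution of values for good $j$ is within $O(1/K)$ of $\Pi^j$. Its full surplus is within $I/K$ of the first term in (9).

Fix an admissible mechanism and an equilibrium. Let $\tilde q_i^j$ and $\tilde t_i$ be the expected allocations and payments as functions of what the bidders observe, reset to zero when bidder $i$ observes no entries.

A bidder who observes $\ell\ge2$ entries can behave as if he had observed $\ell-1$. A bidder who observes one entry can send his secure message. Display only his own number of observed entries as an argument. Since his rank is independent of everything else, for $\ell=1,\dots,K-1$,

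$$\mathbb E[\tilde t_i(\ell)-\tilde t_i(\ell-1)]\le\sum_j\mathbb E\Big[w_i^j(\ell)\big(\tilde q_i^j(\ell)-\tilde q_i^j(\ell-1)\big)\Big].$$

Multiply by $(K-\ell)/K$ and sum over $\ell$ and $i$. This gives $\mathbb E\sum_i\tilde t_i\le\sum_j\mathbb E\,T_{\tilde q^j}$.

Conditional on the ladders of the other goods, $\tilde q^j$ is a rule for good $j$, and the law of $w^j$ is unchanged. Each term on the right is thus at most the corresponding maximum in (9). Finally, a bidder observes no entries with probability $1/K$, and he then pays at most $J$ in expectation. Regret is therefore at least

$$\sum_j\Lambda^j-\frac{2IJ}K\ \ge\ \sum_jR^j-O(1/K).\tag{10}$$

**Step 4: Passing to the limit.** If $\Pi^j=\Delta(V^j)$ for all $j$, the finite information structure of Step 3 is itself feasible. Letting $K\to\infty$ in (10) proves the second claim of the theorem.

For general $\Pi^j$, fix a finite admissible mechanism and choose an equilibrium for each $K$. Along a subsequence, the joint laws of values and messages converge weakly. In the limit, the marginal on each $V^j$ belongs to $\Pi^j$.

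Let $U_i$ denote bidder $i$'s ex post payoff. For all messages $m,m'$ and every continuous $\chi\ge0$, the equilibrium inequalities

$$\mathbb E\Big[\chi(v_i)\,\mathbf 1\{m_i=m\}\,\big(U_i(v_i,m,m_{-i})-U_i(v_i,m',m_{-i})\big)\Big]\ge0$$

pass to the limit. Regard the limit as an information structure in which $m_i$ is bidder $i$'s signal. Sending one's signal is then an equilibrium. By (10) and continuity, its regret is at least $\sum_jR^j$. ∎
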